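\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\begin{frontmatter}

\title{Logarithmic drift of photon trajectories in interference experiments with polarized light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electromagnetic energy flow lines, or photon trajectories, give a pictorial account of the Arago-Fresnel laws. Sanz, Davidovi\'c, Bo\v zi\'c and Miret-Art\'es found numerically that, behind two slits, these lines may also move parallel to the slits. Here the law of that motion is derived for arbitrary polarization and mutual coherence at the slits, without the paraxial approximation. The starting point of a trajectory fixes its final direction through an explicit flux relation, and its height at a distance $r$ is $b\ln r$ plus a convergent term. The length $b$ is given in closed form. Hence, except in a class of states that is completely identified, almost no trajectory has a straight asymptote. The root mean square of $b$ tends to a finite limit at short wavelengths. This limit is evaluated for every two-slit state, together with its exact range at a given fringe visibility. For slits of width $\delta$ and separation $d$, it equals $(d^2/4+\delta^2/12)^{1/2}$ with circularly polarized light, and orthogonal linear polarizers reduce it by a factor $\sqrt2$. For linear polarizers at any angle, it obeys a duality relation with the visibility. It also separates the situations of the third and fourth Arago-Fresnel laws, whose projected trajectories coincide. In the paraxial regime, a bound valid at all distances is obtained, and the logarithm is shown to persist for beams of finite height.
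\end{abstract}

\begin{keyword}
Electromagnetic energy flow line \sep Photon trajectory \sep Arago-Fresnel laws \sep Helicity \sep Spin current \sep Fringe visibility
\PACS 03.50.De \sep 03.65.Ta \sep 42.25.Hz \sep 42.25.Ja
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec1}

When an interference experiment is performed with very weak light, the fringes form gradually out of localized detections \cite{weis}. It is then natural to ask along which paths the energy travels to the detector. An answer within Maxwell's theory is given by the electromagnetic energy (EME) flow lines, that is, the integral curves of the time-averaged Poynting vector \cite{prosser}. If the electromagnetic (EM) field is regarded as the wave function of the photon \cite{birula}, these curves are analogous to Bohmian trajectories. The name ``photon trajectory'' will be used here in this sense only.

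Sanz {\it et al.}\ \cite{sanz} applied this description to polarized light. They integrated the trajectory equations numerically behind two slits, with and without orthogonal polarizers, and obtained a picture of the first two Arago-Fresnel laws. They also observed that the trajectories can move along the slits, although the field does not depend on that coordinate, and they related this motion to the vorticity of the transverse flow. Subsequent work compared the description with experiment \cite{bozic} and extended the computations to Gaussian slits \cite{davidovic1} and to polarizers at arbitrary angles \cite{davidovic2}. These studies are mainly concerned with the projection of the trajectories on the plane normal to the slits.

The local origin of the motion along the slits is now well understood. The Poynting vector is the sum of a canonical current and a spin current \cite{soskin,berry}. Bekshaev, Bliokh and Nori \cite{bekshaev} showed that the latter has an out-of-plane component when two plane waves interfere, and Ghosh {\it et al.}\ \cite{ghosh} gave the streamlines of both currents in Laguerre-Gaussian and Bessel beams. For electrons, the analogous term has been studied in the two-slit problem \cite{holland} and in a waveguide, where its effect on a spreading packet accumulates on a logarithmic time scale \cite{das1}. Far from a localized source, on the other hand, the known results give straight lines. This is so for dipole radiation \cite{arnoldus}, for Bohmian scattering \cite{romer}, and for an electron with spin released from a trap \cite{das2}. To our knowledge, it has not been determined how far a photon trajectory moves along a slit, or how this displacement depends on the state of the light.

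In this work we solve that problem. We show that the displacement grows without bound, as the logarithm of the distance, and we obtain its coefficient for almost every trajectory from an exact solution of Maxwell's equations. The mean square of this coefficient at short wavelengths is then found in closed form for all two-slit states, including partially coherent ones. This turns the picture of \cite{sanz} into quantitative statements that cover all four Arago-Fresnel laws. It also gives a relation between the fringe visibility and the shape of the trajectories. Earlier relations of this type involve path distinguishability \cite{englert}, the modulation of the Stokes parameters \cite{norrman}, or the in-plane momentum disturbance of Bohmian trajectories \cite{xiao}.

The paper is arranged in the following way. Section~\ref{sec2} expresses the flow in terms of helicity components. Section~\ref{sec3} gives the diffracted field and the final direction of the trajectories, and the logarithmic law is derived in Section~\ref{sec4}. Two slits in an arbitrary state are treated in Section~\ref{sec5}, and linear polarizers in Section~\ref{sec6}. Section~\ref{sec7} deals with finite distances and finite beam heights, and Section~\ref{sec8} contains the conclusions. Two technical estimates are left to the appendices.

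\section{Maxwell's equations, helicity components and photon trajectories}
\label{sec2}

We adopt the geometry of \cite{sanz}. The grating lies at $y=0$, its slits are parallel to the $z$-axis, and the field in $y>0$ is independent of $z$, with time dependence $e^{-i\omega t}$ and $k=\omega/c=2\pi/\lambda$. Let $\mathcal E=\sqrt{\epsilon_0}\,E_z$ and $\mathcal H=\sqrt{\mu_0}\,H_z$. Maxwell's equations are equivalent to Helmholtz's equation for $\mathcal E$ and $\mathcal H$, together with
\begin{equation}
\sqrt{\epsilon_0}\,{\bf E}=\Big(\frac ik\partial_y\mathcal H,\,-\frac ik\partial_x\mathcal H,\,\mathcal E\Big),\qquad
\sqrt{\mu_0}\,{\bf H}=\Big(-\frac ik\partial_y\mathcal E,\,\frac ik\partial_x\mathcal E,\,\mathcal H\Big).
\label{fields}
\end{equation}
Since the two helicities contribute separately to the energy flow \cite{berry}, it is convenient to introduce
\begin{equation}
\Psi=\frac1{\sqrt2}\begin{pmatrix}\mathcal E+i\mathcal H\\ \mathcal E-i\mathcal H\end{pmatrix},\qquad
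\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Two such vectors satisfy $\Psi_1^\dagger\Psi_2=\mathcal E_1^*\mathcal E_2+\mathcal H_1^*\mathcal H_2$ and $\Psi_1^\dagger\sigma\Psi_2=i(\mathcal E_1^*\mathcal H_2-\mathcal H_1^*\mathcal E_2)$. Substituting (\ref{fields}) into ${\bf S}=\frac12\re({\bf E}\times{\bf H}^*)$ and dropping the constant factor $c/2$, we find
\begin{equation}
{\bf S}_\perp\equiv(S_x,S_y)=\frac1k\im(\Psi^\dagger\nabla\Psi),\qquad
S_z=\frac1{k^2}\im(\partial_x\Psi^\dagger\,\sigma\,\partial_y\Psi).
\label{poynting}
\end{equation}
The photon trajectories are the integral curves of ${\bf S}$. Dividing ${\bf S}$ by the EME density, as in \cite{sanz}, only changes their parametrization.

For partially coherent or partially polarized light, ${\bf S}$ denotes the ensemble average. The fields considered below are determined by finitely many amplitudes. By diagonalizing the coherence matrix of these amplitudes, the average becomes a finite sum over mutually incoherent modes. We stack the modes in a single vector $\Psi$ and let $\sigma$ act on each of them. Then (\ref{poynting}) is unchanged, and $\sigma$ is still Hermitian with $\sigma^2=1$. The derivations that follow therefore apply to any state of coherence.

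\section{EM field behind the grating and final direction of the trajectories}
\label{sec3}

Consider $N$ slits $A_j$ of width $\delta$, whose centers $x_j$ are spaced by $d>\delta$. As in \cite{sanz}, the boundary value $F(x)=\Psi(x,0^+)$ vanishes outside the slits. On $A_j$ it is a constant vector $a_j\ne0$, which describes the light transmitted by whatever polarizing element covers that slit. Instead of the Fresnel approximation, we use the exact outgoing (Rayleigh-Sommerfeld) solution,
\begin{equation}
\Psi=\sum_ja_j\psi_j,\qquad
\psi_j(x,y)=\frac{iky}2\int_{A_j}\frac{H_1(kR)}R\,dx',
\label{rs}
\end{equation}
where $R^2=(x-x')^2+y^2$ and $H_1=J_1+iY_1$ is the Hankel function.

Let $x=r\sin\theta$ and $y=r\cos\theta$. By Hankel's integral representation \cite{watson}, $H_1(t)$ is $(2/\pi t)^{1/2}e^{i(t-3\pi/4)}$ times a smooth function of $1/t$ that equals 1 at $1/t=0$. Also, $R/r$ and $R-r$ are smooth in $(1/r,\theta)$ for large $r$, with limits $1$ and $-x'\sin\theta$. Hence $\Psi=r^{-1/2}e^{ikr}u$, where $u$ is smooth in $(1/r,\theta)$ up to $1/r=0$. Uniformly for $|\theta|\le\pi/2$,
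\begin{equation}
u=f+O(r^{-1}),\qquad \partial_\theta u=f'+O(r^{-1}),\qquad \partial_ru=O(r^{-2}),
\label{far}
\end{equation}
with the far-field amplitude
\begin{equation}
f(\theta)=e^{-i\pi/4}\sqrt k\,\cos\theta\,\hat F(k\sin\theta),\qquad
\hat F(\kappa)=\int F(x)e^{-i\kappa x}\frac{dx}{\sqrt{2\pi}}.
\label{f}
\end{equation}
We write
\begin{equation}
I(\theta)=f^\dagger f,\qquad M(\theta)=f^\dagger\sigma f,\qquad P=\int_{-\pi/2}^{\pi/2}I\,d\theta .
\end{equation}
These are the intensity pattern, the pattern of the circular Stokes parameter, and the transmitted power. Since $f$ is analytic and not identically zero, $I$ vanishes in finitely many directions only, which will be called dark.

In polar coordinates $S_z=\im(\partial_\theta\Psi^\dagger\sigma\,\partial_r\Psi)/k^2r$. Thus (\ref{poynting}) and (\ref{far}) give
\begin{equation}
\begin{gathered}
S_r=\frac Ir+O(r^{-2}),\qquad
S_\theta=\frac{\im(f^\dagger f')}{kr^2}+O(r^{-3}),\\
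S_z=\frac{M'}{2kr^2}+O(r^{-3}).
\end{gathered}
\label{Sfar}
\end{equation}

We now connect the far field with the slits. We assume that energy leaves the slits everywhere, that is, $S_y(x,0^+)>0$ inside each $A_j$. As shown in \ref{appA}, this holds whenever $k(d-\delta)\ge1$ and
\begin{equation}
\sqrt{\frac8{k\delta}}+\frac{4\Gamma}{\sqrt{k(d-\delta)}}<1,\qquad
\Gamma=\max_{j\ne l}\frac{|a_j^\dagger a_l|}{|a_j|^2}.
\label{cond}
\end{equation}
Any given grating and state satisfy (\ref{cond}) at short enough wavelengths. For the cases computed in \cite{sanz}, where $d=2\delta=20\lambda$ and $\Gamma\le1$, the left-hand side is below $0.87$.

Because $\nabla\cdot{\bf S}_\perp=0$, there is a stream function $\chi$, with $S_y=\partial_x\chi$ and $S_x=-\partial_y\chi$, which is constant along the trajectories. It is continuous up to $y=0$, and smooth there except at the slit edges (see \ref{appA}). It is constant on each opaque part of the grating, and we take it to vanish on the leftmost one. From $\partial_\theta\chi=rS_r$ it follows that
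\begin{equation}
\chi(r,\theta)=Q(\theta)+O(r^{-1}),\qquad Q(\theta)=\int_{-\pi/2}^\theta I\,d\theta',
\label{chi}
\end{equation}
where $Q$ is strictly increasing.

Label the trajectory that starts at $x_0$ by $q=\chi(x_0,0)$. We weight the starting points by the energy flux, so that $q$ is uniformly distributed in $(0,P)$. Averages $\langle\cdot\rangle$ and the words ``almost every'' refer to this distribution. We discard the critical values of $\chi$ in $y>0$, which have measure zero by Sard's theorem. We also discard the finitely many values of $\chi$ on the opaque parts and of $Q$ at the dark directions.

For any remaining $q$, the set $\chi=q$ in $y\ge0$ is a closed set and a smooth one-dimensional manifold, on which ${\bf S}_\perp\ne0$. Its only end point is $(x_0,0)$, because $\chi(x,0)$ increases strictly inside the slits. The component that contains this point is therefore a half-line that leaves every bounded region. In particular, the trajectory cannot be trapped by a vortex of the near field. By (\ref{chi}), its polar angle tends to the value $\theta_\infty$ defined by
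\begin{equation}
\int_{-\pi/2}^{\theta_\infty}I(\theta)\,d\theta=\int_{-\infty}^{x_0}S_y(x,0^+)\,dx ,
\label{map}
\end{equation}
where the integrand on the right is given explicitly by (\ref{Sy}). This is a nonparaxial form of the quantile rule known for one-dimensional Bohmian motion \cite{brandt}. It implies that $\theta_\infty$ has probability density $I/P$.

\section{Logarithmic drift of the photon trajectories}
\label{sec4}

Since $I(\theta_\infty)>0$, we have $S_r>0$ far enough along the trajectory, and $r$ can be taken as the parameter. From (\ref{Sfar}), uniformly for $\theta$ near $\theta_\infty$,
\begin{equation}
\frac{d\theta}{dr}=\frac{\xi(\theta)}{r^2}+O(r^{-3}),\qquad
\frac{dz}{dr}=\frac{b(\theta)}r+O(r^{-2}),
\label{ode}
\end{equation}
where the two lengths $\xi$ and $b$ are
\begin{equation}
\xi=\frac{\im(f^\dagger f')}{kI},\qquad
b=\frac{\re(f^\dagger\sigma f')}{kI}=\frac{M'}{2kI}.
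\label{b}
\end{equation}
The first equation in (\ref{ode}) gives $\theta-\theta_\infty=O(r^{-1})$. Hence $\xi(\theta)$ and $b(\theta)$ can be replaced by their values at $\theta_\infty$ without changing the order of the remainders. Both remainders are integrable at infinity, and we reach the main result: {\it almost every photon trajectory escapes in the direction (\ref{map}) and satisfies}
\begin{equation}
\begin{aligned}
\theta(r)&=\theta_\infty-\xi(\theta_\infty)/r+O(r^{-2}),\\
z(r)&=b(\theta_\infty)\ln(r/d)+z_*+O(r^{-1}),
\end{aligned}
\label{law}
\end{equation}
{\it where $z_*$ is a constant that depends on the trajectory.}

The projection on the $XY$ plane thus approaches a straight line passing at a distance $|\xi|$ from the origin. The trajectory itself has a straight asymptote only if $b(\theta_\infty)=0$. We will call $b$ the drift length. It is the height gained each time the distance is multiplied by $e$. Note that (\ref{law}) relies only on (\ref{far}). It therefore holds for the lines that escape along non-dark directions in any outgoing $z$-independent field with that expansion, whatever the model of the screen.

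The function $M$ is analytic and vanishes at $\theta=\pm\pi/2$. This has two consequences. First, $\langle b\rangle=\int M'd\theta/2kP=0$. Second, either $M\equiv0$ or $M'$ has finitely many zeros. {\it If the far field carries no net helicity in any direction, the height of almost every trajectory converges. Otherwise, the height of almost every trajectory diverges logarithmically.}

The size of the drift is limited by the spread $\Delta\ell$ of the angular momentum $\ell=-i\partial_\theta$ in the state $f$. Indeed, $f^\dagger\sigma f$ is real, so the vectors $if/|f|$ and $\sigma f/|f|$ are orthonormal for the real scalar product $\re(v_1^\dagger v_2)$. By (\ref{b}), the components of $f'$ along them are $k\xi|f|$ and $kb|f|$. Thus $k^2(\xi^2+b^2)I\le|f'|^2$. Integrating, and noting that the mean of $\ell$ is $k\langle\xi\rangle$, we obtain
\begin{equation}
\langle b^2\rangle+\langle\xi^2\rangle-\langle\xi\rangle^2\le(\Delta\ell/k)^2 .
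\label{sumrule}
\end{equation}
Equality holds for any coherent field of a single helicity, since $f'$ then lies in the plane spanned by those two vectors.

Despite the factor $1/k$ in (\ref{b}), the drift is not small at short wavelengths, because the angular scale of $M$ is itself of order $1/k$. Let $I_0=\hat F^\dagger\hat F$ and $M_0=\hat F^\dagger\sigma\hat F$, and define
\begin{equation}
b_0(\kappa)=\frac{M_0'(\kappa)}{2I_0(\kappa)},\qquad
B^2=\frac{\int b_0^2I_0\,d\kappa}{\int I_0\,d\kappa}.
\label{B}
\end{equation}
Neither quantity contains the wavelength. It is shown in \ref{appB} that, for a fixed grating and state, $b\to b_0(\kappa)$ as $\lambda\to0$ at fixed $\kappa=k\sin\theta$, and
\begin{equation}
\langle b^2\rangle=B^2+O(\lambda).
\label{limit}
\end{equation}
Moreover, $b_0^2I_0\le|\hat F'|^2$, and $b_0$ does not depend on the origin of $x$. Parseval's identity then gives
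\begin{equation}
B\le\Delta,
\end{equation}
where $\Delta$ is the standard deviation of $x$ with respect to the aperture intensity $|F|^2$.

\section{Photon trajectories behind two slits in an arbitrary state}
\label{sec5}

The integral (\ref{B}) can be evaluated with no assumption on the ratio $\delta/d$. With the normalization $\sum_j|a_j|^2=1$, we have $\hat F=\sqrt\delta\,g(\kappa)v(\kappa d)$, where
\begin{equation}
g(\kappa)=\sqrt{\frac\delta{2\pi}}\,\frac{\sin(\kappa\delta/2)}{\kappa\delta/2},\qquad
v(\tau)=\sum_ja_je^{-i\tau x_j/d}.
\end{equation}
The functions $p=v^\dagger v$ and $p_3=v^\dagger\sigma v$ have period $2\pi$. Denoting $d/d\tau$ by a dot,
\begin{equation}
b_0=\frac{g'}g\frac{p_3}p+\frac d2\frac{\dot p_3}p,
\label{b0}
\end{equation}
and therefore
\begin{equation}
B^2=\int\Big(g'^2\,\frac{p_3^2}p+d\,gg'\,\frac{p_3\dot p_3}p+\frac{d^2}4g^2\,\frac{\dot p_3^2}p\Big)d\kappa .
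\end{equation}
The three periodic factors are bounded, since $|p_3|\le p$ and $\dot p_3^2\le4p|\dot v|^2$. The weights $g'^2$, $gg'$ and $g^2$ are integrable, and their Fourier transforms vanish outside $[-\delta,\delta]$. If a weight is summed over its translates by multiples of $2\pi/d$, the Fourier coefficients of the sum are proportional to the values of its transform at the multiples of $d$. As $d>\delta$, the sum is constant. Each periodic factor can thus be replaced exactly by its mean over a period, indicated by a bar. The three weights integrate to $\delta^2/12$, $0$ and $1$, so that, for any $N$,
\begin{equation}
B^2=\frac{\delta^2}{12}\,\overline{p_3^2/p}+\frac{d^2}4\,\overline{\dot p_3^2/p}.
\label{BN}
\end{equation}

Now let $N=2$, with $x_1=d/2$ and $x_2=-d/2$. We define the real numbers $V\ge0$, $\gamma$, $h$, $m$ and $n$ by
\begin{equation}
2a_1^\dagger a_2=Ve^{i\gamma},\qquad
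a_1^\dagger\sigma a_1+a_2^\dagger\sigma a_2=h,\qquad
2a_1^\dagger\sigma a_2=(m-in)e^{i\gamma},
\label{param}
\end{equation}
with $\gamma$ arbitrary if $V=0$. In terms of $t=\tau+\gamma$,
\begin{equation}
p=1+V\cos t,\qquad p_3=h+m\cos t+n\sin t .
\end{equation}
Thus $V$ is the fringe visibility and $h$ is the mean helicity, while $m$ and $n$ describe the known modulation of the circular Stokes parameter \cite{setala}. By Section~\ref{sec4}, the logarithmic drift is absent if and only if $h=m=n=0$.

Let $V<1$ and $D=\sqrt{1-V^2}$. Starting from $\overline{1/p}=1/D$ and using $V\cos t=p-1$, one finds
\begin{equation}
\overline{\cos^2t/p}=\frac1{D(1+D)},\qquad
\overline{\sin^2t/p}=\frac1{1+D},
\end{equation}
while $\overline{\sin t\cos t/p}=0$ by parity. Writing $p_3=hp+(m-hV)\cos t+n\sin t$ in the first term of (\ref{BN}), we arrive at
\begin{equation}
B^2=\frac{\delta^2}{12}\left[h^2+\frac{(m-hV)^2+Dn^2}{D(1+D)}\right]+\frac{d^2}4\,\frac{Dm^2+n^2}{D(1+D)} .
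\label{B2}
\end{equation}
If $V=1$, then $a_2$ is proportional to $a_1$ and $p_3=hp$. In this case (\ref{BN}) gives
\begin{equation}
B=|h|\Delta_0,\qquad \Delta_0^2=\frac{d^2}4+\frac{\delta^2}{12}.
\label{V1}
\end{equation}
Equations (\ref{B2}) and (\ref{V1}) cover all polarizations, intensity ratios and degrees of coherence. Some cases deserve mention. In them, as in \cite{sanz}, the incident wave has $\mathcal E:\mathcal H=\alpha:\beta e^{i\phi}$.

\begin{itemize}
\item[(a)] {\it No polarizers.} Here $V=1$ and $h=-2\alpha\beta\sin\phi/(\alpha^2+\beta^2)$, and
\begin{equation}
b_0=h\Big(\frac{g'}g-\frac d2\tan\frac{\kappa d}2\Big).
\label{casea}
\end{equation}
Circularly polarized light has $B=\Delta_0$, and so attains the bound $B\le\Delta$.

\item[(b)] {\it Orthogonal linear polarizers.} Let slit 1 transmit $\mathcal E$ and slit 2 transmit $\mathcal H$, with $\alpha=\beta$. Then $p=1$ and $p_3=-\sin(\tau+\phi)$, whence
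\begin{equation}
b_0=-\frac{g'}g\sin(\kappa d+\phi)-\frac d2\cos(\kappa d+\phi),
\label{caseb}
\end{equation}
and $B=\Delta_0/\sqrt2$ for every $\phi$.

\item[(c)] {\it Orthogonal elliptic states.} Let the slits be mutually coherent and equally bright, with orthogonal polarizations of helicities $\pm\eta$. Then $V=h=0$, and $\sigma^2=1$ implies $m^2+n^2=1-\eta^2$. Hence $B=\Delta_0\sqrt{(1-\eta^2)/2}$. All these states suppress the fringes, but only opposite circular polarizations also suppress the drift.
\end{itemize}

The function (\ref{casea}) is odd in $\kappa$, and so is (\ref{caseb}) for $\phi=\pi/2$. Since $I_0$ is even, the drift is then symmetrically distributed. For $\phi=0$, (\ref{caseb}) is even in $\kappa$, and it changes sign when $\phi$ is changed to $\pi$. These are the symmetries seen numerically in \cite{sanz}. For the grating used there ($d=10~\mu$m, $\delta=5~\mu$m), $B$ is $5.2~\mu$m for circular light without polarizers and $3.7~\mu$m in case (b).

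We can also determine which pairs $(V,B)$ are possible. For $V<1$, expand
\begin{equation}
p_3=c_0\,p+c_1(\cos t+V)+c_2D\sin t .
\end{equation}
The vector $(\cos t+V,\,D\sin t)/p$ runs over the whole unit circle. The condition $|p_3|\le p$ is therefore $|c_0|+(c_1^2+c_2^2)^{1/2}\le1$, which defines a double cone. Since $B^2$ is convex in $p_3$, its maximum lies at an apex or on the rim. On the rim, $(h,m,n)=(c_1V,c_1,c_2D)$, and (\ref{B2}) becomes $c_1^2B_{\rm max}^2+c_2^2B_{\rm lin}^2$, with
\begin{align}
B_{\rm max}^2&=\frac{d^2}{4(1+D)}+\frac{\delta^2}{12}\Big(1-\frac{D^2}{1+D}\Big),\label{Bmax}\\
B_{\rm lin}^2&=\frac D{1+D}\Big(\frac{d^2}4+\frac{D\delta^2}{12}\Big).\label{Blin}
\end{align}
Here $B_{\rm lin}\le B_{\rm max}$, because $D\le1$. At the apexes, $(h,m,n)=\pm(1,V,0)$, and $B^2$ falls short of $B_{\rm max}^2$ by $(d^2/4-\delta^2/12)D^2/(1+D)$.

The value $B_{\rm max}$ is reached by $a_{1,2}=\frac12(\sqrt{1+V},\pm\sqrt{1-V})$. Mixing this state incoherently with the one in which the helicities are exchanged leaves $p$ fixed and multiplies $p_3$ by any factor in $[0,1]$. Hence {\it the values of $B$ compatible with a visibility $V$ fill exactly the interval $[0,B_{\rm max}]$.} By (\ref{V1}), this is also true for $V=1$.

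\section{Drift and fringe visibility behind two linear polarizers}
\label{sec6}

Consider now linear polarizers whose axes form an angle $\vartheta=\vartheta_2-\vartheta_1$, under arbitrary illumination. In each realization of the field, slit $j$ carries a complex amplitude $\alpha_j$ times the unit vector $\varepsilon_j=(e^{i\vartheta_j},e^{-i\vartheta_j})/\sqrt2$. These vectors satisfy
\begin{equation}
\varepsilon_j^\dagger\sigma\varepsilon_j=0,\qquad
\varepsilon_1^\dagger\varepsilon_2=\cos\vartheta,\qquad
\varepsilon_1^\dagger\sigma\varepsilon_2=i\sin\vartheta .
\end{equation}
Let $\mu\le1$ be the modulus of the ensemble average of $2\alpha_1^*\alpha_2$. This is the visibility that would be observed if the two polarizations were rotated into a common plane. From (\ref{param}), $V=\mu|\cos\vartheta|$, $h=m=0$ and $n^2=\mu^2-V^2$. For $V<1$, (\ref{B2}) reduces to
\begin{equation}
B^2=\frac{\mu^2-V^2}{1+D}\Big(\frac{d^2}{4D}+\frac{\delta^2}{12}\Big),
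\label{lin}
\end{equation}
and $B=0$ for $V=1$. The drift is thus present exactly when the polarizers hide part of the available visibility.

Since $\mu^2-V^2\le D^2$, we obtain the sharp bound $B\le B_{\rm lin}$, with equality if and only if $\mu=1$. As $V$ goes from 0 to 1, $B_{\rm lin}$ decreases strictly from $\Delta_0/\sqrt2$ to 0. For coherent and equally bright slits, therefore, either of $V$ and $B$ determines the other. Using $B_{\rm lin}^2\le\Delta_0^2D/(1+D)$ and solving for $D$, we obtain the duality relation
\begin{equation}
V^2+\left(\frac{B^2}{\Delta_0^2-B^2}\right)^2\le1 ,
\label{duality}
\end{equation}
which becomes an equality for $\mu=1$ as $\delta/d\to0$. It has the form of Englert's inequality \cite{englert}, with a geometric property of the trajectories in place of the distinguishability.

This also extends the trajectory picture to the third and fourth Arago-Fresnel laws \cite{barakat}. These state that two orthogonally polarized beams, once brought to a common plane of polarization, do not interfere if they come from natural light, but do if they come from a single linearly polarized beam. Take equally bright slits with orthogonal polarizers. The products $a_j^\dagger a_l$ are the same in both situations, and so are the intensity pattern and all the projected trajectories. For natural light, however, all the products $a_j^\dagger\sigma a_l$ vanish. Then $S_z\equiv0$ and every trajectory is planar. For polarized light, $\mu=1$, almost every trajectory drifts, and $B=\Delta_0/\sqrt2$. The three-dimensional flow distinguishes the two situations before the polarizations are brought together.

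\section{Photon trajectories at finite distances and in beams of finite height}
\label{sec7}

The law (\ref{law}) is asymptotic and refers to infinitely long slits. Both restrictions can be relaxed in the paraxial theory, which is assumed throughout this section. For an envelope $\psi$, the paraxial flow is \cite{soskin,berry} $S_y=|\psi|^2$ and
\begin{equation}
\begin{aligned}
kS_x&=\im(\psi^\dagger\partial_x\psi)-\tfrac12\partial_z(\psi^\dagger\sigma\psi),\\
kS_z&=\im(\psi^\dagger\partial_z\psi)+\tfrac12\partial_x(\psi^\dagger\sigma\psi).
\end{aligned}
\label{parax}
\end{equation}

Consider first infinite slits, with the origin of $x$ at the centroid of $|F|^2$. The Fresnel integral reads $\psi=(k/iy)^{1/2}e^{ikx^2/2y}\Phi_y(\kappa)$, where now $\kappa=kx/y$ and $\Phi_y$ is the Fourier transform of $F(x)e^{ikx^2/2y}$. The trajectory equations become
\begin{equation}
\frac{d\kappa}{dy}=\frac{k\xi_y}{y^2},\quad \frac{dz}{dy}=\frac{b_y}y,\qquad
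\xi_y=\frac{\im(\Phi_y^\dagger\Phi_y')}{|\Phi_y|^2},\quad
b_y=\frac{\re(\Phi_y^\dagger\sigma\Phi_y')}{|\Phi_y|^2}.
\label{pode}
\end{equation}
They conserve the label $q=\int_{-\infty}^\kappa|\Phi_y|^2d\kappa'$. The zeros of $\Phi_y$ are critical points of $q(\kappa,y)$, so by Sard's theorem almost every trajectory avoids them for all $y>0$.

We have $|b_y|\le\rho_y\equiv|\Phi_y'|/|\Phi_y|$, and Parseval's identity gives $\langle\rho_y^2\rangle=\Delta^2$ at every $y$. Applying Minkowski's inequality to $z(L)-z(y_1)=\int_{y_1}^Lb_y\,dy/y$, we find, {\it for every state and all $0<y_1<L$,}
\begin{equation}
\big\langle[z(L)-z(y_1)]^2\big\rangle^{1/2}\le\Delta\ln(L/y_1).
\label{finite}
\end{equation}

As $F$ has bounded support, $\Phi_y$ and each of its $\kappa$-derivatives tend uniformly to those of $\hat F$, with error $O(1/y)$. For almost every $q$, then, $\kappa$ tends to the corresponding quantile $\kappa_\infty$ of $I_0$. Also, $b_y\to b_0(\kappa_\infty)$, and $\rho_y$ tends to $|\hat F'|/|\hat F|$, whose mean square is again $\Delta^2$. The generalized dominated convergence theorem gives $\langle(b_y-b_0)^2\rangle\to0$. A second use of Minkowski's inequality shows that $[z(L)-z(y_1)]/\ln(L/y_1)$ tends to $b_0$ in mean square. In particular,
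\begin{equation}
\lim_{L\to\infty}\frac{\big\langle[z(L)-z(y_1)]^2\big\rangle^{1/2}}{\ln(L/y_1)}=B .
\label{width}
\end{equation}
Thus $B$ is the rate at which the histogram of vertical displacements widens. Case (a) of Section~\ref{sec5} shows that the constant in (\ref{finite}) cannot be lowered.

Next, let the illumination have a finite height, with aperture field $F(x)e^{-z^2/2w_0^2}$. The envelope is then multiplied by a Gaussian beam in $z$. This factor has intensity proportional to $e^{-z^2/w^2}$ and phase gradient $kz\,(dw/dy)/w$, where $w=w_0(1+y^2/y_R^2)^{1/2}$ and $y_R=kw_0^2$. Define
\begin{equation}
\zeta=\frac{w_0}wz,\qquad
T(y)=\int_{y_1}^y\frac{w_0\,dy'}{y'w(y')}=\arsinh\frac{y_R}{y_1}-\arsinh\frac{y_R}y .
\end{equation}
Then (\ref{parax}) yields
\begin{equation}
\frac{d\kappa}{dy}=\frac{k\xi_y}{y^2}+\frac{h_y\zeta}{w_0^2}\frac{dT}{dy},\qquad
\frac{d\zeta}{dy}=b_y\frac{dT}{dy},
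\label{hode}
\end{equation}
where $h_y=\Phi_y^\dagger\sigma\Phi_y/|\Phi_y|^2$ lies in $[-1,1]$.

Let $\kappa^0(y)$ be a solution of (\ref{pode}) whose limit satisfies $I_0(\kappa_\infty)>0$. Choose a closed interval centered at $\kappa_\infty$ on which $I_0>0$. Fix $y_1$ so large that, for $y\ge y_1$, $|\Phi_y|$ is bounded below on this interval and $\kappa^0$ stays in its middle half. On the interval, $\xi_y$ and $b_y$ are uniformly bounded and Lipschitz in $\kappa$.

Now follow the solution of (\ref{hode}) that passes through the same point at $y_1$. Put $\Lambda=1+T(\infty)$, which grows only as $\ln w_0$. In the following estimates the constants are independent of $y$ and of $w_0$, for large $w_0$. While $\kappa$ remains in the interval, the second equation gives $\zeta=O(\Lambda)$. Since $y^{-2}$ is integrable, Gronwall's inequality applied to the first gives $\kappa-\kappa^0=O(\Lambda^2/w_0^2)$. For large $w_0$, therefore, $\kappa$ never leaves the interval, and
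\begin{equation}
b_y(\kappa)=b_0(\kappa_\infty)+O(1/y)+O(\Lambda^2/w_0^2).
\end{equation}
On integration with respect to $T$, the two remainders contribute $O(1)$ and $O(\Lambda^3/w_0^2)$. We conclude that
\begin{equation}
z(y)=\frac{w(y)}{w_0}\big[b_0(\kappa_\infty)T(y)+O(1)\big],
\label{height}
\end{equation}
uniformly for $y\ge y_1$ and large $w_0$.

For $y\ll y_R$, $T\simeq\ln(y/y_1)$ and the logarithmic law is recovered. Beyond $y_R$, the accumulated drift becomes a deflection, with final slope $[b_0\ln(2y_R/y_1)+O(1)]/y_R$. The logarithm therefore does not require infinitely long slits. It holds over the range of distances in which the diffracted wave is cylindrical.

\section{Discussion and conclusions}
\label{sec8}

The motion along the slits found numerically in \cite{sanz} obeys a simple law. A photon trajectory escapes in the direction fixed by (\ref{map}), and its height grows as $b\ln r$, with $b=M'/2kI$. The scale of $b$ is set by the width of the illuminated part of the grating, rather than by the wavelength. For two slits, its mean square at short wavelengths is given for every state by (\ref{B2}) and (\ref{V1}). These expressions determine all the possible combinations of drift and visibility, lead to the duality relation (\ref{duality}) for linear polarizers, and bring the last two Arago-Fresnel laws into the trajectory description.

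The drift is a property of the Poynting flow, and it leaves the intensity pattern unchanged. Weak measurements of photon trajectories \cite{kocsis} and wavefront sensors respond to the canonical current \cite{bliokh,ghosh}, which has no $z$-component in a field independent of $z$. They are therefore not expected to show the drift directly. Indeed, (\ref{law}) shows that the two usual definitions of a photon trajectory separate without bound behind long slits, unless $M\equiv0$. Nevertheless, $b$ can be obtained from ordinary polarimetry, since (\ref{b}) involves only the far-field intensities of the two circular components.

Finally, the scope of the results should be kept in mind. The boundary values are the idealized ones of \cite{sanz}, and the statements of Section~\ref{sec7} have been established only paraxially. The constant $z_*$ collects the displacement in the near field and has not been evaluated. It is needed for a quantitative comparison with histograms taken where $\ln r$ is still moderate, such as those of \cite{sanz}.

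\appendix

\section{The energy flow at the grating}
\label{appA}

For bounded $R$, the kernel in (\ref{rs}) is $O(y/R^2)$ and its gradient is $O(1/R^2)$. Hence $\psi_j=O(1)$ and $\nabla\psi_j=O(1/y)$ on bounded sets. Away from the closure of $A_j$, $\psi_j$ is $y$ times a smooth function. The same is true of $\im\psi_j$ everywhere, because $J_1(kR)/R$ is an entire function of $R^2$. It follows that $\psi_j^*\nabla\psi_l$ is locally bounded for $j\ne l$, and so is
\begin{equation}
\im(\psi_j^*\nabla\psi_j)=\re\psi_j\,\nabla\im\psi_j-\im\psi_j\,\nabla\re\psi_j .
\end{equation}
Thus ${\bf S}_\perp$ is bounded even at the slit edges, and $\chi$ is locally Lipschitz up to $y=0$. At all other boundary points the data are locally constant, so $\Psi$ and $\chi$ are smooth there by elliptic boundary regularity.

For $x$ inside $A_j$, $S_y=\im(a_j^\dagger\partial_y\Psi)/k$. In the term that comes from the same slit, only $\im\psi_j$ contributes. With $R=|x-x'|$,
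\begin{equation}
S_y(x,0^+)=\frac{|a_j|^2}2\int_{A_j}\frac{J_1(kR)}R\,dx'
+\frac12\sum_{l\ne j}\re\Big[a_j^\dagger a_l\int_{A_l}\frac{H_1(kR)}R\,dx'\Big].
\label{Sy}
\end{equation}
The first integral equals $K(X_1)+K(X_2)$, where $X_1,X_2>0$, $X_1+X_2=k\delta$, and, by Poisson's integral for $J_1$,
\begin{equation}
K(X)=\int_0^X\frac{J_1(t)}t\,dt=\frac2\pi\int_0^1\frac{\sqrt{1-s^2}}s\,\sin(Xs)\,ds .
\end{equation}
We have $K(\infty)=1$, and $K\ge0$ because the factor multiplying the sine is nonnegative and decreasing. Moreover, $t|H_1(t)|^2$ is a decreasing function \cite[\S13.74]{watson}, and $|H_1(1)|^2\simeq0.80$. Hence $\int_X^\infty|H_1(t)|\,dt/t\le2/\sqrt X$ for $X\ge1$.

One of $X_1$, $X_2$ is at least $k\delta/2$, which exceeds 1 under (\ref{cond}). The first integral in (\ref{Sy}) is therefore at least $1-\sqrt{8/k\delta}$. The other slits lie at a distance of at least $d-\delta$ on either side, so the moduli of their integrals add up to at most $4/\sqrt{k(d-\delta)}$. Condition (\ref{cond}) thus ensures that $S_y(x,0^+)>0$.

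\section{The short-wavelength limit}
\label{appB}

With $\kappa=k\sin\theta$, (\ref{f}) gives $I=k\cos^2\theta\,I_0(\kappa)$ and $M=k\cos^2\theta\,M_0(\kappa)$. Therefore
\begin{equation}
b=b_0(\kappa)\cos\theta-\frac{\tan\theta}k\frac{M_0}{I_0},\qquad
I\,d\theta=\cos\theta\,I_0\,d\kappa ,
\label{bexact}
\end{equation}
and $b\to b_0$ at fixed $\kappa$. Since $F$ is piecewise constant with bounded support, both $I_0$ and $b_0^2I_0\le|\hat F'|^2$ are bounded, and are at most $C/\kappa^2$ for some constant $C$.

Consider the two terms of $b$ in $L^2(I\,d\theta)$. As $|M_0|\le I_0$, the squared norm of the second is at most
\begin{equation}
\frac1k\int_{-\pi/2}^{\pi/2}\sin^2\theta\,I_0(k\sin\theta)\,d\theta\le\frac{\pi C}{k^3}.
\end{equation}
Since $0\le1-\cos^3\theta\le3\kappa^2/2k^2$, the squared norm of the first is
\begin{equation}
\int_{-k}^k\cos^3\theta\,b_0^2I_0\,d\kappa=\int_{-\infty}^\infty b_0^2I_0\,d\kappa+O(1/k).
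\end{equation}
The cross term is $O(k^{-3/2})$ by the Cauchy-Schwarz inequality. In the same way, $P=\int I_0\,d\kappa+O(1/k)$. Dividing by $P$ gives (\ref{limit}).

\begin{thebibliography}{99}

\bibitem{weis} T.L. Dimitrova, A. Weis, Am. J. Phys. 76 (2008) 137.

\bibitem{prosser} R.D. Prosser, Int. J. Theor. Phys. 15 (1976) 169.

\bibitem{birula} I. Bialynicki-Birula, Prog. Opt. 36 (1996) 245.

\bibitem{sanz} A.S. Sanz, M. Davidovi\'c, M. Bo\v zi\'c, S. Miret-Art\'es, Ann. Phys. 325 (2010) 763; arXiv:0907.2667.

\bibitem{bozic} M. Bo\v zi\'c, M. Davidovi\'c, T.L. Dimitrova, S. Miret-Art\'es, A.S. Sanz, A. Weis, J. Russ. Laser Res. 31 (2010) 117; arXiv:1003.2729.

\bibitem{davidovic1} M. Davidovi\'c, A.S. Sanz, M. Bo\v zi\'c, D. Arsenovi\'c, D. Dimi\'c, Phys. Scr. T153 (2013) 014015; arXiv:1209.3809.

\bibitem{davidovic2} M. Davidovi\'c, A.S. Sanz, M. Bo\v zi\'c, J. Russ. Laser Res. 36 (2015) 329; arXiv:1508.05194.

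\bibitem{soskin} A.Y. Bekshaev, M.S. Soskin, Opt. Commun. 271 (2007) 332.

\bibitem{berry} M.V. Berry, J. Opt. A 11 (2009) 094001.

\bibitem{bekshaev} A.Y. Bekshaev, K.Y. Bliokh, F. Nori, Phys. Rev. X 5 (2015) 011039; arXiv:1407.6786.

\bibitem{ghosh} B. Ghosh, A. Daniel, B. Gorzkowski, A.Y. Bekshaev, R. Lapkiewicz, K.Y. Bliokh, arXiv:2402.10563 (2024).

\bibitem{holland} P. Holland, C. Philippidis, Phys. Rev. A 67 (2003) 062105; arXiv:quant-ph/0302076.

\bibitem{das1} S. Das, M. N\"oth, D. D\"urr, Phys. Rev. A 99 (2019) 052124; arXiv:1901.08672.

\bibitem{arnoldus} X. Li, J. Shu, H.F. Arnoldus, Chin. Opt. Lett. 7 (2009) 149.

\bibitem{romer} S. R\"omer, D. D\"urr, T. Moser, J. Phys. A 38 (2005) 8421.

\bibitem{das2} S. Das, arXiv:2404.17646 (2024).

\bibitem{englert} B.-G. Englert, Phys. Rev. Lett. 77 (1996) 2154.

\bibitem{norrman} A. Norrman, K. Blomstedt, T. Set\"al\"a, A.T. Friberg, Phys. Rev. Lett. 119 (2017) 040401.

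\bibitem{xiao} Y. Xiao, H.M. Wiseman, J.-S. Xu, Y. Kedem, C.-F. Li, G.-C. Guo, Sci. Adv. 5 (2019) eaav9547; arXiv:1805.02059.

\bibitem{watson} G.N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, Cambridge, 1944.

\bibitem{brandt} S. Brandt, H.D. Dahmen, E. Gjonaj, T. Stroh, Phys. Lett. A 249 (1998) 265.

\bibitem{setala} T. Set\"al\"a, J. Tervo, A.T. Friberg, Opt. Lett. 31 (2006) 2208.

\bibitem{barakat} R. Barakat, J. Opt. Soc. Am. A 10 (1993) 180.

\bibitem{kocsis} S. Kocsis {\it et al.}, Science 332 (2011) 1170.

\bibitem{bliokh} K.Y. Bliokh, A.Y. Bekshaev, A.G. Kofman, F. Nori, New J. Phys. 15 (2013) 073022; arXiv:1304.1276.

\end{thebibliography}

\end{document}
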